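# A short proof of Miyamoto's theorem on singular solutions and intersection numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyamoto proved that $\Delta u+f(u)=0$ has a radial singular solution for general supercritical $f$. He also proved that, below the Joseph–Lundgren exponent, large regular solutions cross it arbitrarily often. We deduce both statements from one estimate, which comes from an explicit Lyapunov function on a triangle. The proof uses only basic ODE theory, the Arzelà–Ascoli theorem and Sturm's comparison theorem. It needs no assumption on $f''$, and it gives the exact growth rate of the intersection number.

## 1. Introduction

Let $N\ge3$ and consider
$$u''+\frac{N-1}{r}u'+f(u)=0. \tag{1}$$
Let $u_\rho$ be the solution with $u(0)=\rho$ and $u'(0)=0$. Write $Z_I[g]$ for the number of zeros of $g$ in $I$, and put
$$F(u)=\int_u^\infty\frac{d\tau}{f(\tau)},\qquad Q=Ff',\qquad q_S=\frac{N+2}4,\qquad q_{JL}=\frac{N-2\sqrt{N-1}}4 .$$
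Miyamoto [1] makes two assumptions.

- **(f1)** Either $f\in C^1[0,\infty)$, $f(0)=0$ and $J=(0,\infty)$, or $f\in C^1(\mathbb R)$ and $J=\mathbb R$. Moreover $f>0$ on $J$, $f$ is $C^2$ near $+\infty$, and $F$ maps $J$ onto $(0,\infty)$.
- **(f2)** The limit $q=\lim_{u\to\infty}f'^2/(ff'')$ exists in $(0,\infty)$.

With $k=2N-4q$, his main theorem is the following.

**Theorem A** ([1]). *Assume (f1), (f2) and $q<q_S$.*

1. *For some $r_0>0$, equation (1) has a singular solution $u^*(r)=F^{-1}[k^{-1}r^2(1+\theta(r))]$ on $(0,r_0)$, where $\theta\in C^2(0,r_0)$ and $\theta(r)\to0$ as $r\to0$.*
2. *If $q>q_{JL}$, then $Z_{(0,r_1)}[u_\rho-u^*]\to\infty$ as $\rho\to\infty$, for each $r_1\in(0,r_0]$.*

### Earlier proofs

The model cases $u^p$ and $e^u$ go back to Joseph and Lundgren [2]; see also Wang [3].

In [1], part 1 is proved by a contraction argument whose Lipschitz estimates use $f''$. Part 2 is proved separately, in four stages:

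- an a priori bound quoted from Lin [4];
- convergence of rescaled solutions to solutions of a limit equation;
- a transformation of that equation into one of the two models;
- the known intersection theory of the models.

Miyamoto and Naito [5] later proved, again under (f2), that the singular solution is unique and is the limit of $u_\rho$. See [6, Proposition 2.1] for the statement. These facts are not part of Theorem A, and we neither use nor reprove them. The recent paper [7] applies the rescaling method to convex $C^2$ nonlinearities for which $Q$ has a limit. I know of no earlier proof of part 2 for general $f$ that avoids the limit equation and the theory of the models.

### What is new

We give one self-contained proof of both parts, using none of the ingredients above. It treats $q=1$ and $q>1$ together, and it needs only the following hypothesis.

- **(H)** $f$ is positive and $C^1$ on some interval $(u_0,\infty)$, $F$ is finite there, and $Q(u)\to q\in\mathbb R$ as $u\to\infty$.

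Conditions (f1) and (f2) imply (H) with the same $q$. Indeed, (f2) gives $f''>0$ for large $u$, and then $F<\infty$ forces $f'\to\infty$. L'Hospital's rule applied to $F/(1/f')$ gives $Q\to q$. Also, (H) implies $q\ge1$, because $fF>0$ and $(fF)'=Q-1$. Both facts are known [1, 8].

Hypothesis (H) is strictly weaker. For example, $f(u)=\exp(u+u^{-2}\sin u^2)$ satisfies it with $q=1$, although $f''$ changes sign infinitely often as $u\to\infty$.

Define
$$\Omega=qk-\frac{(N-2)^2}{4}=N-1-\Big(\frac N2-2q\Big)^2 .$$
If $q<q_S$, then $N/2-2q>-1$, so $\Omega>0$ exactly when $q>q_{JL}$.

**Theorem 1.** *Assume (H) and $q<q_S$. There is $r_0>0$ such that $u_\rho$ exists on $[0,r_0]$ for all large $\rho$, and the following hold.*

1. *Equation (1) has a solution $u^*\in C^2(0,r_0]$ with*
$$\lim_{r\to0}\frac{r^2}{F(u^*(r))}=k. \tag{2}$$
2. *Let $q>q_{JL}$ and $0<r_1\le r_0$. Every solution $u^*$ of (1) on $(0,r_1]$ with property (2) satisfies*
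$$Z_{(0,r_1)}[u_\rho-u^*]=\Big(\frac{\sqrt\Omega}{2\pi}+o(1)\Big)\log\frac1{F(\rho)}\qquad(\rho\to\infty). \tag{3}$$

Theorem A follows by taking $\theta=kF(u^*)/r^2-1$ and noting that $F(\rho)\to0$. For the two models, the rate (3) can be read off from the classical phase plane. I have not found it in the literature for general $f$, nor Theorem A under (H) alone.

Sections 2–4 prove Theorem 1. Section 5, which is not needed for Theorem A, derives the second theorem of [1].

**Borrowed ideas.** The variables $A,B$ below adapt Milne's homology variables [9] to general $f$. For related reductions to Lotka–Volterra systems, see [10, 11]. The function $H$ is modelled on the Lyapunov function $\prod x_i^{p_i}$ of replicator dynamics [12]. Obtaining a singular solution as a limit of regular ones is a known device [4, 5].

## 2. A Lyapunov function on a triangle

In Sections 2–4 we assume (H) and $q<q_S$. Put $n=N-2q=k/2>0$. A dot denotes differentiation with respect to $t=\log r$.

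Let $u=u_\rho$. From $r^{N-1}u'=-\int_0^r\tau^{N-1}f(u)\,d\tau$ we get $u'<0$, and $u'/r\to-f(\rho)/N$ as $r\to0$. Define the positive functions
$$A=\frac{-ru'}{f(u)F(u)},\qquad B=\frac{rf(u)}{-u'},\qquad\text{so that}\qquad AB=\frac{r^2}{F(u)}. \tag{4}$$
Then $(A,B)\to(0,N)$ as $t\to-\infty$. Writing $Q=Q(u)$ and using (1), we have
$$\frac d{dt}\log F(u)=A,\qquad \frac d{dt}\log f(u)=-QA,\qquad \frac d{dt}\log|u'|=B-N+1 .$$
Therefore
$$\frac{\dot A}{A}=w+2-A,\qquad \frac{\dot B}{B}=-w,\qquad\text{where } w=QA+B-N. \tag{5}$$

If $Q\equiv q$, this system has the equilibrium $P=(2,n)$, at which $AB=k$. For a constant $\alpha>0$, we use the affine coordinates
$$a=A-2,\qquad s=\alpha(A-2)+B-n,$$
which are centred at $P$. On the closure of the triangle $T=\{A>0,\ B>0,\ s<1\}$ define
$$\boxed{H=A^{2\alpha}B^{\,n}(1-s).}$$
This function is positive in $T$ and zero on $\partial T$. In $T$,
$$A\,\partial_A\log H=-\frac{\alpha(a+2s)}{1-s},\qquad B\,\partial_B\log H=-\frac{(n+1)s-\alpha a}{1-s}. \tag{6}$$
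So $P$ is a critical point of the strictly concave function $\log H$, and hence is the only maximum point of $H$. The sets $\{H\ge h\}$, for $0<h<H(P)$, are thus compact subsets of $T$ that shrink to $P$ as $h\uparrow H(P)$.

**Lemma 2.** *One can choose $\alpha>0$ so that $s<1$ at the point $(0,N)$ and the following holds. For each $h\in(0,H(P))$ there are $c>0$ and $M>u_0$, independent of $\rho$, such that*
$$\frac d{dt}\log H\ge c\qquad\text{whenever } u\ge M,\ (A,B)\in T\text{ and }H\le h .$$

*Proof.* Put $\mu=n+1-2\alpha$ and $\nu=2\alpha+1-2q$. By (5) and (6),
$$
\begin{aligned}
(1-s)\frac d{dt}\log H&=\alpha(a+2s)(a-w)+\big((n+1)s-\alpha a\big)w\\
&=\alpha a(a+2s)+(\mu s-2\alpha a)w .
\end{aligned}
$$
Substituting $w=s+(q-\alpha)a+(Q-q)A$ gives
$$(1-s)\frac d{dt}\log H=\Big[\alpha\nu a^2+\mu(q-\alpha)as+\mu s^2\Big]+(Q-q)A(\mu s-2\alpha a). \tag{7}$$

The quadratic form in brackets is positive definite if $\mu>0$ and $\mu(q-\alpha)^2<4\alpha\nu$. As $\alpha\uparrow(n+1)/2$, we have $\mu\downarrow0$ and $\nu\to N+2-4q$, which is positive because $q<q_S$. Both conditions therefore hold for $\alpha$ slightly below $(n+1)/2$. Fix such an $\alpha$. At $(0,N)$ we then have $1-s=\nu>0$.

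The bracket has a positive minimum on the compact set $\{H\le h\}\subset\overline T$, since this set omits $P$. The last term of (7) tends to $0$ uniformly on $T$ as $u\to\infty$. Since $1-s$ is positive and bounded on $T$, the lemma follows. ∎

## 3. The main estimate

**Proposition 3.** *For each $\varepsilon>0$ there are $K,R>0$ and $M>u_0$ with the following property. For all large $\rho$, the solution $u_\rho$ exists on $[0,R]$, satisfies $u_\rho>M$ and $(A,B)\in T$ on $(0,R]$, and*
$$\Big|\frac{r^2}{F(u_\rho(r))}-k\Big|\le\varepsilon\qquad\text{for}\quad K\sqrt{F(\rho)}\le r\le R. \tag{8}$$

*Proof.* Choose $h\in(0,H(P))$ so that $|AB-k|\le\varepsilon$ on $\{H\ge h\}$. Take $c$ and $M$ from Lemma 2, and enlarge $M$ so that $0<Q<N$ on $[M,\infty)$. Since $s<1$ at $(0,N)$, we can fix $\delta\in(0,\frac1{2N}]$ so that the box
$$(0,\delta]\times[N-N\delta,\,N]$$
lies in $T$. Let $h_0\in(0,h]$ be a lower bound for $H$ on the side $A=\delta$ of this box. None of these constants depends on $\rho$.

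Let $\rho$ be so large that $e^\delta F(\rho)<F(M)$. We follow $u=u_\rho$ on the maximal interval $[0,\bar r)$ on which $u>M$. There $u$ and $f(u)$ are bounded, so either $\bar r=\infty$ or $u(\bar r)=M$.

*Step 1: crossing the box.* As long as $A\le\delta$, equation (5) gives $\dot B<0$ where $B\ge N$, and $\dot B>0$ where $B\le N-N\delta$. Since $B\to N$ as $t\to-\infty$, the orbit stays in the box during this time. In the box,
$$\dot A/A=2+(B-N)+(Q-1)A\ge2-(N+1)\delta\ge1 .$$
Hence $\frac d{dt}\log F(u)=A\le\dot A$, and integration from $-\infty$ gives $F(u)\le e^\delta F(\rho)<F(M)$.

Thus $u$ stays away from $M$ while $A$ grows exponentially. So $A$ first reaches $\delta$ at some radius $r_\rho<\bar r$. At that radius $H\ge h_0$, and
$$r_\rho^2=AB\,F(u)\le N\delta e^\delta F(\rho)\le F(\rho).$$

*Step 2: approaching $P$.* By Lemma 2, from $r_\rho$ onward $\log H$ increases at rate at least $c$ until $H\ge h$, and afterwards $H$ cannot fall below $h$. In particular the orbit cannot reach $\partial T$, where $H=0$. Thus
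$$H\ge\min\{h,\ h_0(r/r_\rho)^c\}\ge h_0\qquad(r_\rho\le r<\bar r).$$
With $K=(h/h_0)^{1/c}$, we get $H\ge h$ for $K\sqrt{F(\rho)}\le r<\bar r$. By (4), the inequality in (8) holds on this range.

Finally, let $\kappa>0$ be the minimum of $AB$ on $\{H\ge h_0\}$. If $\bar r<\infty$, then (4) gives $\bar r^2\ge\kappa F(M)$. So we may take $R=\frac12\sqrt{\kappa F(M)}$. ∎

## 4. Proof of Theorem 1

### The singular solution

Let $r_0$ and $M$ be the constants $R$ and $M$ of Proposition 3 for $\varepsilon=1$. On $(0,r_0]$, for all large $\rho$, we have
$$u_\rho>M,\qquad F(u_\rho)=\frac{r^2}{AB},\qquad |u_\rho'|=\frac{A\,f(u_\rho)F(u_\rho)}r,$$
and $(A,B)$ lies in the bounded set $T$. Hence $u_\rho$, $u_\rho'$ and, by (1), $u_\rho''$ are bounded on compact subsets of $(0,r_0]$, uniformly in $\rho$.

By the Arzelà–Ascoli theorem and (1), some sequence $u_{\rho_j}$ with $\rho_j\to\infty$ converges in $C^2_{\rm loc}(0,r_0]$ to a solution $u^*$. Since $F(\rho_j)\to0$, passing to the limit in (8) for each $\varepsilon$ gives (2). In particular $u^*(r)\to\infty$ as $r\to0$.

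### The intersections

If $u$ and $\tilde u$ solve (1), then $z=r^{(N-2)/2}(u-\tilde u)$ satisfies $\ddot z+Wz=0$, with the continuous coefficient
$$W=r^2\int_0^1f'\big(\tilde u+\tau(u-\tilde u)\big)\,d\tau-\frac{(N-2)^2}4=Q(\xi)\,\frac{r^2}{F(\xi)}-\frac{(N-2)^2}4. \tag{9}$$
Here $\xi=\xi(r)$ lies between $u$ and $\tilde u$. As $F$ is monotone, $r^2/F(\xi)$ lies between $r^2/F(u)$ and $r^2/F(\tilde u)$.

We use Sturm's theorem in the following form. Let $\beta>0$ and $z\not\equiv0$. On a $t$-interval of length $L$, the function $z$ has at least $\beta L/\pi-1$ zeros if $W\ge\beta^2$, and at most $\beta L/\pi+1$ zeros if $W\le\beta^2$.

Take $u=u_\rho$ and $\tilde u=u^*$, and fix $\eta\in(0,\sqrt\Omega)$. By (2) and (8), we can choose $K$ and $R<r_1$ so that, for all large $\rho$, the ratio $r^2/F(\xi)$ is as close to $k$ as we wish on $[K\sqrt{F(\rho)},R]$. Then $F(\xi)\le2R^2/k$ there, so decreasing $R$ also makes $Q(\xi)$ as close to $q$ as we wish. We may therefore assume that
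$$(\sqrt\Omega-\eta)^2\le W\le(\sqrt\Omega+\eta)^2\qquad\text{for}\quad K\sqrt{F(\rho)}\le r\le R .$$
In the variable $t$, this interval has length $L=\frac12\log\frac1{F(\rho)}+O(1)$. The number of zeros of $z$ in it lies between
$$\frac{(\sqrt\Omega-\eta)L}{\pi}-1\qquad\text{and}\qquad\frac{(\sqrt\Omega+\eta)L}{\pi}+1 .$$
The lower bound completes the proof of Theorem A.

To obtain (3), we bound the number of remaining zeros. Let $m=\inf_{(0,r_1]}r^2/F(u^*)$, which is positive by (2). If $r^2<mF(\rho)$, then $F(u^*)<F(\rho)\le F(u_\rho)$, so $z\ne0$. The remaining zeros therefore lie in
$$\big[\sqrt{mF(\rho)},\,K\sqrt{F(\rho)}\big]\cup[R,r_1].$$
The $t$-lengths of these intervals do not depend on $\rho$.

On $(0,r_1]$, the functions $r^2/F(u_\rho)=AB$ and $r^2/F(u^*)$ are bounded uniformly in $\rho$. So is $Q(\xi)$, because $\xi\ge\min\{M,\min u^*\}>u_0$. By (9), $W$ is uniformly bounded, so the two intervals contain $O(1)$ zeros. Letting $\rho\to\infty$ and then $\eta\to0$ proves (3). ∎

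## 5. The limit equation

The second theorem of [1] concerns the problem
$$v''+\frac{N-1}rv'+f(v)+\frac{q-Q(v)}{F(v)f(v)}v'^2=0,\qquad v(0)=\sigma,\quad v'(0)=0. \tag{10}$$
Denote its solution by $v_\sigma$, and put $v^*=F^{-1}(r^2/k)$. In [1] the theorem is reduced to quoted results on $u^p$ and $e^u$. We keep that reduction, which uses a transformation from [8], and prove the rest.

**Theorem B** ([1]). *Assume (f1) and (f2), and let $\sigma_0<\sigma_1$ lie in $J$. Then*
$$\Big(Z_{(0,\infty)}[v_{\sigma_0}-v_{\sigma_1}],\ Z_{(0,\infty)}[v_{\sigma_0}-v^*]\Big)=
\begin{cases}(1,2)&\text{if } q=q_S,\\ (\infty,\infty)&\text{if } q_{JL}<q<q_S,\\ (0,0)&\text{if } q\le q_{JL}.\end{cases}$$

*Proof.* The substitution $G=F(v)$ preserves intersections and turns (10) into
$$G''+\frac{N-1}rG'=1+q\frac{G'^2}{G},\qquad G(0)=F(\sigma),\quad G'(0)=0. \tag{11}$$
The function $F(v^*)=r^2/k$ solves the same equation. This equation depends on $f$ only through $q$. So we may assume that $f(u)=u^{q/(q-1)}$ if $q>1$, and $f(u)=e^u$ if $q=1$. Then $Q\equiv q$, so $v_\sigma=u_\sigma$ and $v^*$ solves (1).

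*Case $q=q_S$.* Substitution shows that the solution of (11) is given by $\sqrt G=\gamma+r^2/(4N\gamma)$, where $\gamma=\sqrt{F(\sigma)}$. Two such functions meet only at $r^2=4N\gamma_0\gamma_1$. Each meets $r/\sqrt k=r/\sqrt{N-2}$ at exactly two positive values of $r$, because the resulting quadratic has discriminant $\frac1{N-2}-\frac1N>0$.

Now let $q<q_S$. The equation in (11) is invariant under $G\mapsto\lambda^2G(\cdot/\lambda)$. Hence $r^2/F(u_\sigma(r))=\Phi(r^2/F(\sigma))$ for a single function $\Phi$. Letting $\rho\to\infty$ in Proposition 3 shows that $\Phi$ is defined on $[0,\infty)$, and that $|\Phi-k|\le\varepsilon$ on $[K^2,\infty)$. So every $u_\sigma$ is global, and $r^2/F(u_\sigma)\to k$ as $r\to\infty$.

*Case $q_{JL}<q<q_S$.* For any two of $u_{\sigma_0},u_{\sigma_1},v^*$, formula (9) gives $W\to\Omega>0$ as $t\to\infty$. By Sturm's theorem, their difference has infinitely many zeros.

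*Case $q\le q_{JL}$.* We use a standard comparison argument (compare [3] and [7, Lemma 4.2]). By (9), $W\le\Omega\le0$ wherever both solutions are at most $v^*$.

The function $z=r^{(N-2)/2}(v^*-u_\sigma)$ is positive near $t=-\infty$. It tends to $0$ there, because $v^*$ is either $\log(k/r^2)$ or a multiple of $r^{2-2q}$, and $q<q_S$. Up to its first zero it satisfies $\ddot z=-Wz\ge0$. A convex function that tends to $0$ at $-\infty$ is nondecreasing, so $z$ has no first zero.

Hence $u_\sigma<v^*$ for every $\sigma$. The same argument now applies to $z=r^{(N-2)/2}(u_{\sigma_1}-u_{\sigma_0})$, and shows that it has no zero. ∎
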